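# Stochastic Shortest Paths for Recursive Probabilistic Programs with Mixed-Sign Rewards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the stochastic shortest path problem for probabilistic programs that combine recursion, nondeterminism and *mixed-sign* rewards, modelled as 1-exit recursive Markov decision processes. We assume only that every procedure can be made to terminate in finite expected time. The optimal expected reward over all almost surely terminating schedulers is then rational or infinite, and it is computable in polynomial time. If it is finite, it is attained by fixing one action per procedure. The usual potential method can return a wrong value in this setting. We determine exactly when it does and how to correct it.

## I. Introduction

The resources that a probabilistic program earns or spends are random variables. In amortized analysis and in optimal control they take both signs. Their expected value may then fail to exist, and the least fixed point arguments available for non-negative quantities break down.

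Kaminski and Katoen [1] addressed the semantic side of this problem with a weakest pre-expectation calculus that carries an integrability witness along with each mixed-sign expectation. Their loop rule needs invariants supplied by the user, and their language has neither recursion nor nondeterminism. Later work bounds expected values using potentials and the optional stopping theorem [2]–[4]. The side conditions used in practice, such as tail bounds on the run-time, are sufficient but not necessary. This leaves a basic question: for which infinite-state programs can mixed-sign expected values actually be *computed*?

With nondeterminism, this is the stochastic shortest path problem [5], which asks for the best expected total reward among almost surely terminating schedulers. Three results are closest to ours.

- For finite Markov decision processes (MDPs) with arbitrary integer weights, Baier et al. [6] gave a polynomial-time algorithm.
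- For 1-exit recursive MDPs [7], which model procedures without return values, Etessami, Wojtczak and Yannakakis [8] gave one for *strictly positive* rewards.
- Hahn et al. [9] allow both signs, provided that *every* scheduler has finite expected run-time. They also show that return values make the problem undecidable even under that restriction.

We allow both signs and require only that *some* scheduler has finite expected run-time. For finite MDPs, this is the usual requirement that the goal can be reached almost surely. We obtain a polynomial-time algorithm. To our knowledge, even decidability was unknown.

The difficulty is that recursion lets a scheduler terminate almost surely in infinite expected time and profit from doing so. We show that there are only two ways to beat the potential method. The first is to obtain a larger reward *with certainty*, which yields a finite correction. The second is to play one of three kinds of *gambles*, which yields an infinite value. The gambling end components of [6] are the simplest example. When neither is possible, we prove optional stopping with no condition on the run-time beyond almost sure termination.

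The proof adapts several classical ideas: Föllmer's change of measure [10], as used for branching processes in [11], Lenglart's domination inequality [12], and St. Petersburg games. The idea that a martingale can lose mass only along degenerate directions also occurs in [13].

*Organization of the paper.* Section II defines the model and states the main result. Section III recalls the potential method. Section IV shows how it fails and introduces sure values and gambles. Section V proves that gambles have infinite value, and Section VI proves soundness in their absence. Section VII concludes. One tail estimate is deferred to the appendix.

## II. The Recursive Programming Model

A *program* has a finite set $V$ of *procedures*. Each procedure has a finite non-empty set of *actions*. An action is a finitely supported rational distribution on *outcomes* $(r,\alpha)\in\mathbb Q\times V^*$, read as "earn $r$, then call the procedures in $\alpha$ from left to right". Numbers are given in binary. This is the grammar presentation of 1-exit recursive MDPs, and while-loops correspond to tail recursion.

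A configuration is a stack $\gamma\in V^*$ with its top on the left. In each step a *scheduler*, which may use the history and randomization, picks an action of the top symbol. An outcome $(r,\alpha)$ is drawn, and $\alpha$ replaces that symbol. Let $T$ be the time at which the stack becomes empty, and let $W$ be the total reward.

A scheduler is *proper* if $T<\infty$ almost surely. A *policy* is a scheduler whose choice depends only on the top symbol. It is *static* if it is also deterministic.

**Definition 1 (Value).** For runs started in $A\in V$, let
$$\mathrm{val}(A)=\sup\{\,\mathsf E W \mid \text{the scheduler is proper and } \mathsf E W^-<\infty\,\}.$$
Minimal expected costs are obtained by changing signs. △

Throughout, we assume:

**(P)** From every procedure, some scheduler has $\mathsf ET<\infty$.

**Theorem 1 (Recursive Stochastic Shortest Paths).** *Under (P), all values lie in $\mathbb Q\cup\{\infty\}$ and are computable in polynomial time. One can also compute in polynomial time a static policy that, from every $A$ of finite value, is proper and satisfies $\mathsf E|W|<\infty$ and $\mathsf EW=\mathrm{val}(A)$.*

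We use the following known facts. The *mean matrix* $M$ of a policy records the expected number of calls to $B$ in one step from $A$. Its spectral radius is denoted by $\rho$.

- **(F1)** [7] Given a set of permitted actions, one static policy maximizes, from all procedures, the probability of terminating by permitted actions. The procedures for which this probability is 1 are computable in polynomial time.
- **(F2)** [14] If $\rho<1$, then $T$ has exponential tails. An irreducible branching process with $\rho>1$ survives with positive probability. One with $\rho=1$ dies out, unless every individual has exactly one child.
- **(F3)** [15] Let $Z_n\ge0$ be adapted and integrable. If the $Z_n$ are uniformly bounded, then $\sum Z_n$ and $\sum\mathsf E[Z_n\mid\mathcal F_{n-1}]$ almost surely converge together. The sequence $Z_n$ has a finite limit almost surely on the event $\sum(\mathsf E[Z_{n+1}-Z_n\mid\mathcal F_n])^+<\infty$. If $Z_n$ is a supermartingale, then $\sum(Z_{n+1}-Z_n)^2<\infty$ almost surely.
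- **(F4)** [16] A centred, non-constant integer random walk of finite variance, started at 1, stays positive for $n$ steps with probability $\Theta(n^{-1/2})$. Given this event, its endpoint divided by $\sqrt n$ converges to a Rayleigh law.

Histories include the action about to be executed, so that this action is $\mathcal F_n$-measurable. The letters $c,C$ denote positive constants that may change from line to line.

## III. The Potential Method

Extend each $u\in\mathbb R^V$ additively to words. For an outcome $(r,\alpha)$ of an action of $A$, write
$$\Delta u=u(\alpha)-u(A),\qquad d_u=r+\Delta u .$$
Thus $d_u$ is the amortized reward. We write $\mathsf E_a$ for the average over the outcomes of an action $a$.

**Definition 2 (Potentials).** A vector $h$ is a *potential* if $\mathsf E_ad_h\le0$ for all $a$. With respect to a vector $h$, an action is *tight* if $\mathsf E_ad_h=0$, *flat* if $d_h=0$ on all its outcomes, and *noisy* if it is tight but not flat. △

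Let $W_n$ and $\gamma_n$ be the accumulated reward and the stack after $n$ steps. For a potential $h$, the process
$$X_n=W_n+h(\gamma_n)-h(\gamma_0)$$
is a supermartingale with bounded increments. Put $X=X_T=W-h(\gamma_0)$. If $\mathsf ET<\infty$, optional stopping gives $\mathsf EW\le h(\gamma_0)$. The following converse is the standard duality argument; compare [8].

**Lemma 1 (Least Potentials).** *If there is no potential, then some value is infinite. Otherwise there are a least potential $h$ and a static policy $\kappa$ of tight actions with $\rho<1$, both computable in polynomial time. Moreover, a procedure that can reach one of infinite value in the call graph has infinite value.*

*Proof.* Minimize $\sum_Ah(A)$ over all potentials. The dual program maximizes $\sum_ax_a\mathsf E_ar$ subject to $x\ge0$ and $\sum_ax_a\mathsf E_a\Delta\mathbf 1_B=-1$ for all $B$. It is feasible: add up the expected action counts of the schedulers in (P).

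A feasible $x$ defines a policy with probabilities proportional to $x$. The sums $y_A$ of $x$ over the actions of $A$ satisfy $y=\mathbf 1+yM$. Hence $\rho<1$, and the dual objective is the sum of the policy's expected rewards from all procedures.

If there is no potential, the dual is unbounded, so some value is infinite. Otherwise an optimal basic dual solution has exactly one action per procedure. It defines $\kappa$, which is tight for the optimal $h$ by complementary slackness. So $\kappa$ earns $h$ in expectation, and every potential dominates $h$.

For the last claim, some finite history of positive probability brings the procedure of infinite value to the top. Use a policy with $\rho<1$ after any deviation from that history, and after that call returns. ∎

Unless another vector is named, *tight*, *flat* and *noisy* refer to the least potential $h$.

## IV. Sure Values and Gambles

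### A. Soundness Issues

In the examples, $\oplus$ is a fair coin, $\mid$ separates actions, and $\mathsf{stop}=(0,\varepsilon)$. In all of them the least potential is **0**. The stated values follow from Theorem 2 below.

**Example 1 (A Sure Gain).** Let $S\to\mathsf{stop}\mid(1,\varepsilon)\oplus(-1,SS)$. Always flipping the coin is proper. A finite binary tree has one more leaf than it has inner nodes, so $W=1$ almost surely. In fact $\mathrm{val}(S)=1$. △

**Example 2 (A Lottery Worth Any Fee).** Let
$$R\to\mathsf{stop}\mid(-1,\varepsilon)\oplus(1,RR),\qquad L\to\mathsf{stop}\mid(-10^6,RL).$$
Here $\mathrm{val}(R)=0$, and $L$ pays a large fee for each call of $R$. Nevertheless $\mathrm{val}(L)=\infty$. One call of $R$ can win $x$ with probability about $1/x$, and the harmonic series diverges. △

**Example 3 (The Order of Calls Matters).** Let
$$B\to(1,\varepsilon)\oplus(-1,\varepsilon),\qquad G\to(0,B)\mid(0,\varepsilon)\oplus(0,GG),\qquad A\to\mathsf{stop}\mid(0,\alpha).$$

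| $\alpha$ | $BA$ | $AB$ | $BAB$ | $GAB$ |
|---|---|---|---|---|
| $\mathrm{val}(A)$ | $\infty$ | $0$ | $0$ | $\infty$ |

The last two values differ, although both $B$ and $G$ have mean 0 and variance at most 1 under every proper scheduler. △

### B. Classes and Circulations

A *class* is a set $K$ of procedures with a policy on $K$ whose mean matrix, restricted to $K$, is irreducible and has $\rho\ge1$. Its *callees* are the procedures outside $K$ that occur in its outcomes. It is *linear* if every outcome contains exactly one symbol of $K$, and *branching* otherwise.

Suppose $K$ is strongly connected under a set $E$ of its actions. A *weight* is a vector $m$, positive on $K$ and zero elsewhere, with $\mathsf E_a\Delta m\le0$ for all $a\in E$. If there is no weight, $K$ is *supercritical*. Linear programming decides which case holds.

**Lemma 2 (Classes).**

*(a) A supercritical $K$ carries a class with $\rho>1$ that uses every action in $E$.*

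*(b) Consider a class with $\rho=1$ and right Perron vector $\mu$. Suppose that $u\ge0$ on its callees and that $\mathsf E_a\Delta u\le0$ for its actions. Then $\mathsf E_a\Delta u=0$ for these actions, $u$ vanishes on the callees, and $u|_K$ is a multiple of $\mu$.*

*Proof.* (a) By strong connectivity, a non-zero solution $m\ge0$ of the weight inequalities is positive on $K$. If there is none, Ville's theorem of the alternative gives $x\ge0$ with $\sum_ax_a\mathsf E_a\Delta\mathbf 1_B>0$ for all $B\in K$. Perturb $x$ to have full support. The resulting policy satisfies $yM>y$, so $\rho>1$.

(b) Average the inequalities using the policy and the left Perron vector. The terms in $u|_K$ cancel. This forces all inequalities to be equalities and all callee terms to vanish. Hence $u|_K=Mu|_K$. ∎

A *circulation* in an action set $E$ is a vector $x\ge0$ supported in $E$ with $\sum_ax_a\mathsf E_a\Delta\mathbf 1_B\ge0$ for all $B$. Let $\mathrm{rec}(E)$ be the union of the supports of all circulations in $E$. It is the support of a single circulation, computable by linear programming.

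The *sources* of $E$ are the strongly connected components without incoming edges in the call graph formed by the actions of $\mathrm{rec}(E)$. On a source, the circulation defines a policy with $yM\ge y$. So each source is a class. Every action of $\mathrm{rec}(E)$ belongs to a source or is reachable within $E$ from a callee of a source.

**Lemma 3 (Counting).** *Let $D\subseteq E\setminus\mathrm{rec}(E)$. There is $g\ge0$ with $\mathsf E_a\Delta g\le-\mathbf 1_D(a)$ for all $a\in E$. Consequently, for runs from one procedure and up to any stopping time,*
$$\mathsf E[\text{number of steps in }D]\le C\,(1+\mathsf E[\text{number of steps outside }E]).$$

*Proof.* The first claim is Farkas' lemma. For the second, sum the drift of the non-negative process $g(\gamma_n)$, whose increments are bounded, and use monotone convergence. ∎

### C. Sure Values

**Definition 3 (Sure Values).** Let $w\in\mathbb R^V$. A procedure $A$ is *$w$-sure* if it has a proper scheduler that uses only $w$-flat actions. △

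Such a scheduler earns $w(A)$ almost surely. We may therefore add to $A$ a *shortcut*, an action with the single outcome $(w(A),\varepsilon)$, without changing any value. By (F1), being $w$-sure is decidable in polynomial time.

We repeat the following round.

1. Compute the least potential $h$. If there is none, stop.
2. Give each $h$-sure procedure $A$ the shortcut $(h(A),\varepsilon)$.
3. For each non-supercritical strongly connected component $K$ of the graph of tight actions, compute a weight $m_K$. Try each $\lambda>0$ that solves $d_h+\lambda\Delta m_K=0$ for some outcome with $\Delta m_K\ne0$, and put $w=h+\lambda m_K$. If a procedure of $K$ is $w$-sure, give all $w$-sure procedures their shortcuts and start a new round. If no trial succeeds, stop.

We call the program *saturated* if $w(A)\le h(A)$ for every $w$ and every $w$-sure $A$.

**Lemma 4 (Saturation).** *The rounds take polynomial time. If they stop in step 3, then either the program is saturated, or some supercritical component of the graph of tight actions contains a noisy action.*

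*Proof.* Suppose $A$ is $w$-sure and $w(A)>h(A)$. Fix a proper static $w$-flat policy from $A$, and put $u=h-w$. The actions of this policy satisfy $\mathsf E_a\Delta u\le0$.

Choose a lowest reachable component $K'$ of the policy's graph on which $u$ takes a negative value. Then $u\ge0$ below $K'$. On $K'$ we have $\rho\le1$ by properness, and $\rho<1$ would imply $u|_{K'}\ge0$. So $K'$ is a class with $\rho=1$.

By Lemma 2(b), its actions are tight, $u|_{K'}$ is a negative multiple of its Perron vector $\mu$, and $u$ vanishes on its callees. It follows that $u$ vanishes on everything below $K'$. Extend $\mu$ by zero. Since the policy terminates, some action $a$ of $K'$ has $\Delta\mu\not\equiv0$. This action is noisy.

Let $K$ be the component of the tight graph containing $K'$. If $K$ is supercritical, we have the second alternative. Otherwise Lemma 2(b) shows that $m_K$ is a positive multiple of $\mu$ on $K'$ and vanishes on its callees, hence on everything below $K'$. So, for some $\lambda>0$, we have $w=h+\lambda m_K$ on all procedures reached from $K'$. Step 3 tries this $\lambda$ and succeeds. This proves the dichotomy.

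To bound the number of rounds, associate such a class $K'$ and action $a$ with each successful round. Every later potential $h'$ dominates $w$ on $K'$ and its callees. By Lemma 2(b), the actions of $K'$ stay tight, and $d_{h'}=t\,\Delta\mu$ on them for some $t\ge0$.

If $a$ were associated with a later round too, that round's weight would equal $c\mu$ on $K'$ and its callees, with $c>0$. Flatness of $a$ would give $(t+\lambda c)\Delta\mu\equiv0$, which is false. So each original action accounts for at most one successful round.

Finally, every shortcut value is the reward of a terminating call tree of depth at most $|V|$, possibly using earlier shortcuts. Unfolding these gives a tree of polynomial depth, so the values have polynomial bit size. ∎

### D. Gambles

We process the strongly connected components $\mathcal C$ of the call graph from the bottom up. The procedures outside $\mathcal C$ that are reachable from it are called *lower*.

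If some lower value is infinite, so are all values in $\mathcal C$. Otherwise, we may assume inductively that the lower values form the least potential of the lower program with its shortcuts. Run the rounds on $\mathcal C$ together with the lower program. If there is no potential, all values in $\mathcal C$ are infinite by Lemma 1.

In the remaining case we have a least potential $h\le\mathrm{val}$, with equality on lower procedures. If $\mathcal C$ is not supercritical, the program is saturated. Indeed, the class $K'$ in the proof of Lemma 4 cannot be lower, and a weight of $\mathcal C$ restricts to a weight of each tight component in $\mathcal C$.

Suppose $\mathcal C$ is not supercritical. Consider the actions of $\mathcal C$ whose outcomes all have the form $(r,\beta B\beta')$, with $B\in\mathcal C$ and lower words $\beta,\beta'$. Regard them as transitions to $B$ in a finite MDP. A *loop* is a maximal end component of this MDP, that is, a maximal closed and strongly connected set of such actions. We call $B$ the *loop symbol*, $\beta$ the *left word*, and $\beta'$ the *right word*.

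Left words are executed during the loop, whereas right words wait until it ends. The *left program* of a loop $F$ consists of the actions of $F$ with their right words erased, together with all lower procedures reachable from its left words. Amortized rewards keep their original values. We use the following terms.

- An action of $F$ is *pushing* if one of its right words contains a procedure that is not $h$-sure.
- An action of $F$ is *regular* if it lies in an end component of tight actions of $F$.
- $E_0$ is the set of tight non-pushing actions of the left program.
- $E_1\subseteq E_0$ consists of the regular non-pushing actions of $F$, and of all tight lower actions reachable by tight actions from left words of regular actions.

Circulations in $E_0$ and $E_1$ are taken in the left program.

**Definition 4 (Gambles).** The component $\mathcal C$ *has a gamble* if one of the following holds.

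- **(G1)** $\mathcal C$ is supercritical, and some circulation of tight actions of $\mathcal C$ and the lower program contains a noisy action.
- **(G2)** $\mathcal C$ is not supercritical, and for some loop, $\mathrm{rec}(E_0)$ contains a noisy action.
- **(G3)** $\mathcal C$ is not supercritical, and for some loop, a branching source of $E_1$ can reach a noisy action by tight actions. △

All three conditions are decidable in polynomial time. Example 2 and the case $BA$ of Example 3 satisfy (G2). The case $GAB$ satisfies (G3).

**Theorem 2 (Characterization of the Value).** *If $\mathcal C$ has a gamble, then all its values are infinite. Otherwise $\mathrm{val}=h$ on $\mathcal C$.*

## V. Gambles Have Infinite Value

### A. Lotteries

**Definition 5 (Lotteries).** A procedure has a *lottery of order* $j\in\{1,2\}$ if, for every large target $x$, some proper scheduler achieves
$$\mathsf EX=0,\qquad \mathsf EX^2\le Cx^{2-j},\qquad \mathsf P(X\ge x)\ge cx^{-j},$$
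with $c,C$ independent of $x$. △

A lottery of order 1 yields one of order 2: play it with probability $1/x$, and use $\kappa$ otherwise.

Fix a policy $\kappa'$ that uses exactly the tight actions and is so close to $\kappa$ that $\rho<1$. Under $\kappa'$, the variable $X$ is centred and has exponential tails. It is non-constant exactly when a noisy action is reachable by tight actions.

**Lemma 5 (Existence of Lotteries).** *Let $(K,\pi)$ be a class of tight actions, and let $A\in K$. Assume that the program is saturated or that the class has $\rho>1$.*

*(a) If $\pi$ uses a noisy action, or a callee reaches one by tight actions, then $A$ has a lottery of order 1.*

*(b) If the class is branching and $A$ reaches a noisy action by tight actions, then $A$ has a lottery of order 2.*

*Proof.* We first reduce to a branching process with one type. A *generation* starts from a call of $A$. Each call in $K$, including the first, takes a step of $\pi$ with probability $1/\rho$ and is otherwise executed entirely by $\kappa'$. Callees are executed by $\kappa'$. New calls of $A$ produced by $\pi$ are set aside.

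Let $\xi$ be the number of calls set aside, and let $\zeta$ be the sum of amortized rewards in the generation. The thinned mean matrix is irreducible with spectral radius 1, so its restriction to $K\setminus\{A\}$ has spectral radius below 1. Thus $\xi$ and $\zeta$ have exponential tails, and optional stopping gives $\mathsf E\xi=1$ and $\mathsf E\zeta=0$.

Let $\sigma_n$ start generations at the first $n$ such calls of $A$ to reach the top, and execute the others by $\kappa'$. Take independent copies $(\xi_i,\zeta_i)$, put $N_k=1+\sum_{i\le k}(\xi_i-1)$, and let $\tau$ be the minimum of $n$ and the first zero of $N$. Under $\sigma_n$, in distribution,
$$X=\sum_{i\le\tau}\zeta_i+\sum_{i\le N_\tau}\zeta_i' ,\tag{1}$$
where the $\zeta'_i$ are independent copies of $X$ under $\kappa'$. Since $\mathsf EN_\tau=1$, we have $\mathsf EX=0$ and $\mathsf EX^2\le C(1+\mathsf E\tau)$.

(a) Here $\zeta\not\equiv0$. If $\xi\equiv1$, take $n=\lceil x^2\rceil$. The central limit theorem gives $\mathsf P(X\ge x)\ge c$. Playing $\sigma_n$ with probability $1/x$, and $\kappa$ otherwise, gives the lottery.

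Otherwise $\mathsf E\tau\le C\sqrt n$ by (F4). The second sum in (1) exceeds $n^{2/5}$ in absolute value with probability $O(n^{-4/5})$. It suffices to show that the first sum is at least $c\sqrt n$ with probability at least $c/\sqrt n$, and then to take $n$ of order $x^2$.

Suppose first that $\zeta$ is not a multiple of $\xi-1$. By (F4), with probability at least $c/\sqrt n$ the walk $N$ survives $n/2$ steps and ends above $\sqrt n$. By Chebyshev's inequality, the stopped $\zeta$-sum at that time is below $-L\sqrt n$ with probability at most $C/(L^2\sqrt n)$. For large $L$, this is less than half of the former probability. The covariance of $(\xi,\zeta)$ is non-singular. So by Donsker's theorem, with probability bounded below, the next $n/2$ steps add $(L+1)\sqrt n$ to the $\zeta$-sum while $N$ stays positive.

Suppose now that $\zeta=\lambda(\xi-1)$ with $\lambda\neq0$. Then $\rho=1$, because a generation handed to $\kappa'$ at once has $\xi=0$ and a centred $\zeta$. If $\lambda>0$, the first sum is $\lambda(N_\tau-1)$, and (F4) applies.

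If $\lambda<0$, then running generations until extinction earns $h(A)+|\lambda|$ almost surely. Subcalls are independent, so every call made under this scheduler has a constant reward. For calls executed by $\kappa'$, that constant is their mean $h$. The callees are therefore $h$-sure and have shortcuts. Let $w$ be the constant rewards under $\pi$ on $K$, and $h$ elsewhere. Then $A$ is $w$-sure with $w(A)>h(A)$, contradicting saturation.

(b) If $\zeta\not\equiv0$, the proof of (a) applies. Otherwise only the second sum in (1) remains, and its variance is bounded. Both $\xi$ and $\zeta'$ are non-constant. For $n=\lceil x^4\rceil$, (F4) gives $N_\tau\ge x^2$ with probability at least $c/x^2$. The central limit theorem finishes the proof. ∎

**Lemma 6 (Repeated Lotteries).** *Put $x_k=(k\log k\log\log k)^{1/j}$ for large $k$. Let $\Xi_k$ be the results of independent plays of a lottery of order $j$ with targets $2x_k$. Almost surely, $\sum_{i\le k}\Xi_i\ge x_k$ for infinitely many $k$.*

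*Proof.* Let $B_k$ be the event $\sum_{i<k}\Xi_i<-x_k$. Chebyshev's inequality gives $\mathsf P(B_k)\le Ck/x_k^j\le C/\log k$. Hence $\sum\mathbf 1_{B_k}x_k^{-j}$ has finite expectation, whereas $\sum x_k^{-j}=\infty$. Outside $B_k$, the conditional probability of $\sum_{i\le k}\Xi_i\ge x_k$ is at least $cx_k^{-j}$. Apply (F3). ∎

### B. Playing a Gamble

*Proof of the first half of Theorem 2.* By Lemma 1, it suffices to find one procedure in $\mathcal C$ of infinite value. Fix a target $z>0$.

Suppose first that (G2) holds, and that the noisy action belongs to, or is reached from, a source inside the loop. This source is an end component of tight non-pushing actions. Follow its policy, and use $\kappa'$ on left words. The increments of $X_n$ between returns to a fixed loop symbol are independent, identically distributed, centred and non-constant. So almost surely $X_n\ge z$ at some return. Then finish the loop symbol by $\kappa$ and the right words by shortcuts. This gives $\mathsf EX^-<\infty$ and $\mathsf EX\ge z$.

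In all other cases, Lemma 5 supplies a procedure $A^*$ with a lottery. Its order is 1 for (G1) and (G2), and 2 for (G3). We apply the lemma to the relevant source, or, if the program is not saturated, to the class with $\rho>1$ given by Lemmas 4 and 2(a).

Choose a *background policy* as follows.

- For (G1), use on $\mathcal C$ a policy of full support with $\rho>1$. For (G2), choose uniformly among the actions of the loop. In both cases, use on lower procedures a policy of full support with $\rho<1$.
- For (G3), choose uniformly in a tight end component from whose left words $A^*$ is reachable by tight actions. Use $\kappa'$ on lower procedures.

Whenever $A^*$ comes to the top, declare this call a *ticket* with a small fixed probability. In case (G1), choose it small enough to keep $\rho>1$. The $k$-th ticket plays the lottery with target $2x_k$ and counts as a single background step. The background process is independent of the lottery results.

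The background process survives with some probability $p>0$, and $p=1$ for loops. The number of lower steps caused by its first $k$ steps in $\mathcal C$ is at most $Ck$, except with exponentially small probability. In case (G1), the Perron weight of the stack has positive drift at steps in $\mathcal C$. By Azuma's inequality, the probability of dying after exactly $n$ background steps therefore decays exponentially in $n$.

From every step in $\mathcal C$, a ticket is drawn within boundedly many steps with probability bounded below. So on survival, the first $n$ background steps eventually contain at least $cn$ tickets.

The background contribution to $X_n$ is at least $-Cn$. In case (G3) it is a martingale with bounded increments, and hence eventually at least $-C\sqrt{n\log n}$. By Lemma 6, for any fixed $L$, the total amortized reward on survival almost surely reaches
$$z+L\sqrt{n\log n}$$
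for some $n\ge2$. At the first such time, switch to $\kappa$.

The stack then has $O(n)$ symbols, which contribute independent centred variables with exponential tails. So the conditional expectation of $X$ is at least $z$. For large $L$, Bernstein's inequality bounds the conditional expectation of $X^-$ by a constant.

Runs that die before the switch contribute at most a constant to $\mathsf E|X|$, independently of $z$. This is because their length has exponential tails, while the lottery variances grow polynomially. The scheduler is thus proper, with $\mathsf EX^-<\infty$ and $\mathsf EX\ge pz-C$. Let $z\to\infty$. ∎

## VI. Soundness in the Absence of Gambles

Call a word *sound* if, from that word, every proper scheduler satisfies
$$\mathsf E(x-X)^+\ge x^+\qquad\text{for all }x\in\mathbb R.$$
Call it *firm* if the weaker bound $\mathsf E(x-X)^+\ge\delta(x-c)^+$ holds for some $\delta,c>0$, uniformly in $x$ and the scheduler. Conditioning on return times shows that both properties are preserved by concatenation.

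If $A$ is sound and $\mathsf EX^-<\infty$, then $\mathsf E\min(X,x)\le0$ for all $x>0$, and hence $\mathsf EX\le0$. To complete Theorem 2, we therefore show by induction that all procedures in $\mathcal C$ are sound. From now on, $\mathcal C$ has no gamble and all lower procedures are sound.

### A. Pending Calls

Calls waiting on the stack carry a risk that the scheduler cannot remove. For independent fair signs $\epsilon_i$, put
$$\Phi(x,j)=\mathsf E\big(x-\eta(\epsilon_1+\dots+\epsilon_j)\big)^+\ \ge\ x^+ .$$

**Lemma 7 (Pending Risk).** *There is $\eta>0$ with the following property. If a lower word contains $j$ symbols that are not $h$-sure, then every proper scheduler from it satisfies $\mathsf E(x-X)^+\ge\Phi(x,j)$ for all $x$.*

*Proof.* Let $B$ be lower and not $h$-sure. By (F1), every proper scheduler from $B$ uses a non-flat action with probability at least some $\delta>0$. Before the first such action $a$, we have $X_n=0$. By soundness of the remaining stack, the conditional expectation of $(x-X)^+$ is then at least $\mathsf E_a(x-d_h)^+$.

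This last function of $x$ is continuous, is at least $x^+$, and is positive at $x=0$. Hence, for small $\eta$,
$$\mathsf E(x-X)^+\ge x^++\tfrac12(\eta-|x|)^+=\Phi(x,1).$$
Each $\Phi(\cdot,j)$ is a mixture of shifts of $x^+$. The claim follows by induction on the word. ∎

Since $\Phi(-u\sqrt j,j)\ge\sqrt j\;\mathsf P\big(\eta\sum\epsilon_i\le-(u+1)\sqrt j\big)$, the de Moivre–Laplace estimate gives
$$\Phi(-u\sqrt j,j)\ge c\sqrt j\,e^{-Cu^2}\qquad\text{for large }j\text{ and }0\le u\le\log j.\tag{2}$$

### B. Reasoning about Loops

We treat two situations together, each under a proper scheduler.

1. $\mathcal C$ is supercritical. The run starts in $\mathcal C$, and we put $e=T$ and $J_n=0$.
2. The run starts in a loop $F$. At the stopping time $e$ the loop symbol is on top, and before $e$ only actions of $F$ were applied to it. Here $J_n$ counts the symbols in the accumulated right words that are not $h$-sure.

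The idea is that a scheduler must pay for fluctuations, either by non-tight steps or by pending risk.

**Lemma 8 (Optional Stopping for Loops).** *If $\Psi=\Phi(y-X_e,J_e)$ is integrable for some $y$, then $\sup_{n\le e}|X_n|$ is integrable and $\mathsf EX_e\le0$. Consequently, whether it is finite or not, $\mathsf E\,\Phi(y-X_e,J_e)\ge y^+$ for all $y$.*

*Proof.* Write $X_n=M_n-S_n$, where $M_n$ is a martingale and $S_n$ is predictable and non-decreasing. Let $Z_n$ count the non-tight steps, so that $S_n\ge cZ_n$. Put
$$U_n=1+Z_n+J_n,\qquad U=U_e,\qquad M^*=\sup_{n\le e}|M_n|.$$

Each pushing step increases $J_n$ with probability bounded below. Since (G1) and (G2) fail, Lemma 3 bounds the expected number of non-flat steps before any stopping time $\tau\le e$ by $C\,\mathsf EU_\tau$. Only these steps move $M_n$, so $\mathsf EM_\tau^2\le C\,\mathsf EU_\tau$. Stop when $U_n$ first exceeds $t\ge1$ and apply Doob's inequality. This gives Lenglart's bound
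$$\mathsf P(M^*\ge v,\ U\le t)\le C\,\mathsf E[\min(U,t)]/v^2 .\tag{3}$$

The appendix uses the failure of (G3) to show that
$$\mathsf EU^\beta<\infty\quad\text{for some }\beta\in(0,\tfrac12].\tag{4}$$
We now improve the exponent to $\frac12$.

Fix a large $u$, and suppose that $M^*\le u\sqrt U$ and that $U$ is large. If $Z_e\ge U/3$, then $X_e\le u\sqrt U-cU$, so $\Psi\ge\sqrt U$. Otherwise $J_e\ge U/3$, and (2) gives $\Psi\ge c_u\sqrt U$. Thus
$$\sqrt U\le C_u(1+\Psi)\quad\text{on }\{M^*\le u\sqrt U\}.$$

Let $\varphi(t)=\min(\sqrt t,Lt^\beta)$, so that $\mathsf E\varphi(U)<\infty$. Summing (3) over the powers of two $t$ yields
$$\mathsf E\big[\varphi(U);\,M^*>u\sqrt U\big]\le\frac C{u^2}\sum_t\varphi(t)\,\mathsf E\min(U/t,1)\le\frac{C'}{u^2}\,\mathsf E\varphi(U).$$
The last step uses $2^\beta\le\varphi(2t)/\varphi(t)\le\sqrt2$, so $C'$ depends on neither $L$ nor $u$. Choose $u^2\ge2C'$. Then $\mathsf E\varphi(U)\le2C_u(1+\mathsf E\Psi)$, and letting $L\to\infty$ gives $\mathsf E\sqrt U<\infty$.

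By (3), $\mathsf P(M^*\ge v)\le\mathsf P(U>v^2)+C\,\mathsf E[\min(U,v^2)]/v^2$. Integrating over $v\ge1$ gives $\mathsf EM^*<\infty$, and so $\mathsf EM_e=0$. Finally, $S_e\le M^*+X_e^-$ is integrable and $\mathsf EX_e=-\mathsf ES_e\le0$. The last claim follows from Jensen's inequality. ∎

Lemma 8 proves soundness when $\mathcal C$ is supercritical. For the next two lemmas, $\mathcal C$ has a weight $m$, and the program is therefore saturated. We first show that the rest of a run cannot repair a large loss.

**Lemma 9 (No Repair).** *Every procedure of $\mathcal C$ is firm.*

*Proof.* Let $\alpha,\gamma$ be firm words, and let $\beta$ be a lower word with $j$ symbols that are not $h$-sure. By Lemma 7, from $\alpha\beta\gamma$ we have
$$\mathsf E(x-X)^+\ge\delta\,\Phi(x-c,j),\tag{5}$$
where $\delta,c>0$ depend only on $\alpha$ and $\gamma$.

Suppose that some procedure is not firm. Among these procedures, consider those of least weight. Call one of their actions *trapped* if each of its outcomes contains a non-firm symbol. Since $\mathsf E_a\Delta m\le0$, each outcome of a trapped action contains exactly one symbol of $\mathcal C$, and this symbol is again non-firm of least weight.

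Take a bottom component of the graph of trapped actions. It is either a single procedure without trapped actions, or an end component contained in a loop. Start there, and let $e$ be the first time an untrapped action is chosen for the symbol in $\mathcal C$. By properness, $e$ is finite.

With probability bounded below, that action produces a firm word. By (5) and Lemma 8, which is not needed if $e=0$,
$$\mathsf E(x-X)^+\ge\delta\,\mathsf E\,\Phi(x-c-X_e,J_e)\ge\delta(x-c)^+ .$$
So the starting procedure is firm, a contradiction. ∎

### C. Reasoning about Recursion

We now reweight runs by their losses. Soundness follows if the reweighted program still terminates. We will see that a non-terminating reweighted run would reveal a sure value above $h$.

**Lemma 10 (Optional Stopping for Recursion).** *Every procedure of $\mathcal C$ is sound.*

*Proof.* Fix a proper scheduler and $x>0$, and put $Y_n=(x-X_n)^+$. We must show $\mathsf EY_T\ge x$, so we may assume that $\mathsf EY_T<\infty$. All processes are held constant after $T$.

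The process $Y_n$ is a submartingale. Define a law $\mathsf Q$ on runs by keeping the scheduler and multiplying each outcome probability by $Y_{n+1}/\mathsf E[Y_{n+1}\mid\mathcal F_n]$. The density of $\mathsf Q$ on $\mathcal F_n$ is at most $Y_n/x$. Hence $\mathsf Q(T<\infty)\le\mathsf EY_T/x$, and it suffices to prove $\mathsf Q(T=\infty)=0$.

*Step 1: Limits.* Put $N_n=m(\gamma_n)$, which is a non-negative $\mathsf P$-supermartingale. By the definition of $\mathsf Q$, both $1/Y_n$ and $N_n/Y_n$ are non-negative $\mathsf Q$-supermartingales, so both converge. Moreover,
$$\mathsf Q(T>n,\ \sup\nolimits_kY_k\le y)\le (y/x)\,\mathsf P(T>n)\to0 .$$
Thus, $\mathsf Q$-almost surely on $\{T=\infty\}$, we have $Y_n\to\infty$ and $N_n/Y_n\to\theta$ for some $\theta\in[0,\infty)$. In particular, the outcome probabilities under $\mathsf Q$ are eventually bounded below.

*Step 2: Lower calls and loops end under $\mathsf Q$.* Fix a history at which a lower call or a stay in a loop begins, and let $e$ be the time it ends. By the density bound, it suffices to show that $\mathsf E[Y_n;\,e>n]\to0$, conditionally on this history.

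For a lower call, the stack underneath is firm, so $Y_e$ is integrable. Soundness of lower words gives $Y_n\le\mathsf E[Y_e\mid\mathcal F_n]$ during the call, and the claim follows. For a loop, (5) shows that $\Phi(x-c-X_e,J_e)$ is integrable. The claim then follows from Lemma 8.

*Step 3: The weight keeps moving.* Call an action *moving* if $\Delta m\not\equiv0$, and let $I_n$ indicate that step $n$ uses one. By Step 2, an infinite run makes infinitely many steps in $\mathcal C$.

Suppose only finitely many are moving. Then $N_n$ is eventually constant. From then on, the number of $\mathcal C$-symbols on the stack cannot decrease and is bounded, so it too becomes constant. Every outcome of an action used infinitely often occurs infinitely often. The actions of $\mathcal C$ used infinitely often therefore form an end component inside a loop, contradicting Step 2. So $\mathsf Q$-almost every infinite run has infinitely many moving steps, and $N_n$ changes infinitely often.

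For large $Y_n$ we have $Y_{n+1}=Y_n-d_h$. Since $\mathsf E_a\Delta m\le0$, this gives
$$\mathsf E_{\mathsf Q}[N_{n+1}-N_n\mid\mathcal F_n]\le C\,I_n/Y_n .\tag{6}$$

*Step 4: The case $\theta=0$.* By (6) and Taylor's formula, the $\mathsf Q$-drift of $\sqrt{1+N_n}$ is eventually at most
$$I_n\left(\frac{C}{Y_n\sqrt{1+N_n}}-\frac{c}{(1+N_n)^{3/2}}\right).$$
This is eventually non-positive, because $(1+N_n)/Y_n\to0$. By (F3), $N_n$ converges. But its non-zero increments are bounded away from zero, contradicting Step 3.

*Step 5: The case $\theta>0$.* Now $N_n\to\infty$. By (6), the drift of $\log(1+N_n)$ is at most $CI_n/((1+N_n)Y_n)$. So (F3) implies
$$\sum_n I_n/Y_n^2=\infty .\tag{7}$$
On the other hand, the increments of $N_n/Y_n$ are square-summable by (F3). For large $n$ they equal
$$\big(\Delta m+(N_n/Y_n)\,d_h\big)/Y_{n+1}.$$
Put $w=h+m/\theta$, and let $D$ be the set of $w$-flat actions. Each action outside $D$ has an outcome on which the numerator stays away from zero. Writing $a_n$ for the action at step $n$, (F3) gives
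$$\sum_n\mathbf 1[a_n\notin D]/Y_n^2<\infty .\tag{8}$$

There are only finitely many possibilities for $D$. Fix one, together with a constant $\lambda>0$ such that $D$ is the set of $(h+\lambda m)$-flat actions. We show that (7) and (8) are incompatible.

By saturation, no procedure of $\mathcal C$ is $(h+\lambda m)$-sure. By (F1) and properness, there is $\delta>0$ such that every call in $\mathcal C$ uses an action outside $D$ with $\mathsf P$-probability at least $2\delta$.

There is also an $\ell$ such that any such call contains $\ell$ moving steps with probability at most $\delta$. Indeed, the weight of the call's part of the stack exceeds $R$ with probability at most $C/R$. Until then, each moving step lowers the square root of one plus this weight by at least $cR^{-3/2}$ in expectation. So the expected number of moving steps until then is at most $CR^{3/2}$.

Hence, from any step in $\mathcal C$, with $\mathsf P$-probability at least $\delta$ an action outside $D$ is chosen before $\ell$ moving steps are completed. Up to that choice only actions of $D$ are used. They are tight, since $\mathsf E_ad_h$ and $\lambda\mathsf E_a\Delta m$ are non-positive and sum to zero. They also satisfy $Y_{n+1}-Y_n=\lambda\Delta m$. So $Y_n$ changes by a bounded amount, and the conditional density of $\mathsf Q$ is the ratio of the final to the initial value of $Y_n$. For large $Y_n$, the same event therefore has $\mathsf Q$-probability at least $\delta/2$.

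Cut the run into blocks of $\ell$ moving steps, the $k$-th starting with a moving step at time $\tau_k$. Within a block, $N_n$ changes by a bounded amount. Since $Y_n\sim N_n/\theta$, the values of $Y_n$ in a block are comparable, and (7) gives $\sum_kY_{\tau_k}^{-2}=\infty$. Each late block contains an action outside $D$ with conditional probability at least $\delta/2$. By (F3), the sum in (8) diverges, a contradiction.

Both cases have $\mathsf Q$-probability zero, so $\mathsf Q(T=\infty)=0$. ∎

This completes the proof of Theorem 2.

### D. Computing Values and Optimal Policies

*Proof of Theorem 1.* The bottom-up procedure of Section IV-D runs in polynomial time by Lemma 4, and it computes all values by Theorem 2. The finite values form the least potential $h$ of a program with shortcuts, so they are rational.

It remains to eliminate the shortcuts from an optimal policy. Suppose a shortcut of $A$ is tight for the final $h$. It was added because $A$ was $w$-sure, and $w(A)=h(A)$. On the procedures reached by the corresponding $w$-flat policy, $h-w$ is non-negative and satisfies $\mathsf E_a\Delta(h-w)\le0$. It vanishes at $A$, hence on all of them. So that policy is $h$-flat, and it uses only earlier tight shortcuts. By induction, every $h$-sure procedure is already $h$-sure in the original program.

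On the $h$-sure procedures, use a proper static $h$-flat policy of the original program. It can be found by fixing actions one at a time and testing with (F1). On the other procedures of finite value, use $\kappa$, which takes no shortcuts there.

The number of steps at these other procedures has finite expectation, because a principal submatrix of the mean matrix of $\kappa$ has $\rho<1$. These steps are tight, and all remaining steps are flat. The policy is therefore proper, $X$ is integrable, and $\mathsf EX=0$. ∎

## VII. Conclusion

Under (P), optimal mixed-sign expected rewards of 1-exit recursive MDPs are computable in polynomial time. Where they are finite, they form the least potential that dominates all sure values. Infinite values arise only from the absence of such a potential, from one of three gambles, or from calling a procedure of infinite value.

Two questions remain open. We do not treat programs that violate (P), in which some procedure has infinite expected run-time under every scheduler. Also, the schedulers of Section V may have $\mathsf EW=+\infty$. If one admits only schedulers with $\mathsf E|W|<\infty$, in the spirit of [1], our finite values are unchanged, but we do not determine the value of every gamble.

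## Appendix: Proof of the Tail Estimate (4)

We keep the notation of Lemma 8. It suffices to show that $\mathsf P(t\le U<2t)\le Ct^{-c}$ for large $t$. We split this event in two.

*Many non-tight steps.* Suppose $Z_e\ge t^{3/4}$. Then $M^*\ge ct^{3/4}$ or $\Psi\ge ct^{3/4}$. By (3) and Markov's inequality, this part has probability $O(t^{-1/2})$. This settles the supercritical situation, where $U=1+Z_e$.

*Few non-tight steps.* Suppose we are in a loop and $Z_e<t^{3/4}$. Then $t/2\le J_e\le2t$. If also $M_e\le\varepsilon\sqrt{t\log t}$ for a small fixed $\varepsilon>0$, then (2) gives $\Psi\ge t^{1/4}$, which has probability $O(t^{-1/4})$.

It remains to bound the probability that $M_e$ is larger. Let $\tau$ be the minimum of $e$ and the first time that $U_n\ge2t$ or $Z_n\ge t^{3/4}$. On the event considered, $\tau=e$. We claim that, for some constant $L$,
$$\mathsf P(\text{more than }Lt\text{ non-flat steps before }\tau)\le Ct^{-1/4}.\tag{9}$$
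Given (9), we apply Azuma's maximal inequality to the first $Lt$ non-flat steps. It bounds the probability that $M_n$ exceeds $\varepsilon\sqrt{t\log t}$ during these steps by $t^{-c}$, as required.

To prove (9), we work in the left program and sort the steps before $\tau$ into four groups.

*Rare steps.* A step is *rare* if its action is non-tight or is a non-regular action of the loop. In the finite MDP of the loop, circulations are supported on end components. Lemma 3, applied to this MDP, shows that the expected number of rare steps is $O(1+\mathsf EZ_\tau)=O(t^{3/4})$.

*Pushing steps.* We have $J_\tau=O(t)$, and each pushing step increases $J_n$ with probability bounded below. So there are $O(t)$ pushing steps, both in expectation and outside an event of probability $e^{-ct}$.

*Red steps.* Colour a lower symbol on the stack *red* if it was produced by a rare step or descends from a red symbol. A *red step* is a non-rare step at a red symbol. Since (G2) fails, Lemma 3 gives $g\ge0$ with
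$$\mathsf E_a\Delta g\le-\mathbf 1[a\text{ noisy}]\qquad\text{for }a\in E_0 .$$
We may set $g=0$ on all procedures that cannot reach a noisy action within $E_0$, as this preserves the inequalities. Now sum the drift of the total $g$-weight of the red symbols. This weight changes only at red and rare steps, so the expected number of noisy red steps is $O(t^{3/4})$.

*Blue steps.* All remaining steps are *blue*. Their actions lie in $E_1$.

We first show that $\Delta g\equiv0$ on $\mathrm{rec}(E_1)$. Since (G3) fails, $g$ vanishes on each branching source of $E_1$ and on everything it reaches within $E_0$. On a linear source, Lemma 2(b) shows that $g$ is constant and vanishes on the callees. It then also vanishes on everything these reach within $E_0$. This covers all actions of $\mathrm{rec}(E_1)$.

Apply Lemma 3 for $E_1$ to the symbols that are not red. It bounds the expected number of blue steps with $\Delta g\not\equiv0$ by a constant times one plus the expected number of rare and pushing steps. This is $O(t)$. Hence the martingale sum
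$$M'=\sum_{\text{blue steps}}(\Delta g-\mathsf E_{a_n}\Delta g)$$
has variance $O(t)$, and $\mathsf P(M'>t)=O(1/t)$. The total $g$-weight of the non-red symbols is non-negative, so
$$\#\{\text{noisy blue steps}\}\le C\big(1+\#\{\text{rare or pushing steps}\}\big)+M' .$$

Every non-flat step is rare, pushing, or a noisy red or blue step. Markov's inequality bounds the rare steps and the noisy red steps by $t$, outside an event of probability $O(t^{-1/4})$. Together with the bounds on pushing and blue steps, this proves (9) and hence (4). ∎
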